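\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\vh{\varphi}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\La{\Lambda}
\def\p{\partial}

\title[Smooth curves in sets with boundary]{H\"older--Zygmund classes on smooth curves in sets with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
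We extend Rainer's characterization of the local Zygmund classes by smooth curves from open sets to sets with $\be$-H\"older boundary, and to arbitrary moduli of smoothness. We determine the exact loss at the boundary: a function of H\"older--Zygmund order $s$ along all smooth curves has an extension of order $s\be/2$, and this is optimal for all $s$ and $\be$. On every convex body and every compact $\cC^{1,1}$-domain, such functions are precisely those which polynomials of degree $n$ approximate with error $O(n^{-s})$. The last statement fails for every non-convex polygon.
\end{abstract}

\maketitle

\section{Introduction}

Rainer \cite[Theorem 1.1]{R22} showed that, on open subsets of $\R^d$, membership in the local Zygmund class $\cZ^{k,1}$ can be decided by composing with smooth curves. Our first result gives an equivalence of this kind for domains that contain boundary points, and for all moduli of smoothness.

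\begin{theorem}\label{thm:1}
Let $\be\in(0,1]$, let $X\subseteq\R^d$ be a $\be$-set, and let $\om$ be a majorant of order $m$. For $f:X\to\R$ the following are equivalent:
\begin{enumerate}
\item $f\circ c\in\La^m_\om(\R)$ for all $c\in\cC^\infty(\R,X)$.
\item $f$ is continuous, and for each compact $K\subseteq X$ there is $C$ such that
\[
|\De^m_h(f\circ\ga)(0)|\le C\om(h),\qquad 0<h\le 1/m,
\]
for all polynomial curves $\ga:[-1,1]\to K$ of degree at most $\lceil 2/\be\rceil$.
\end{enumerate}
If $X$ is open, then degree one suffices in \textup{(2)}, and both conditions are equivalent to $f\in\La^m_\om(X)$.
\end{theorem}

Here $\La^m_\om$ is the local class of continuous functions with $\De^m_vf=O(\om(|v|))$. All open sets and all closures of domains with $\be$-H\"older boundary are $\be$-sets; see Section~\ref{sec:2} for the definitions. If $\om(t)=t^s$ and $0<s<m$, we write $\La_s$ for $\La^m_\om$. We denote the class of functions satisfying (1) by $\cA^m_\om(X)$, respectively $\cA_s(X)$.

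For open $X$, Theorem~\ref{thm:1} contains Rainer's theorem as well as Boman's theorem \cite{Bo} for $\cC^{k,a}$. The open case is the easy one. At the boundary, $f$ is in general less regular than its composites with curves, and we find the exact amount of this loss.

\begin{theorem}\label{thm:2}
Let $X$ be a $\be$-set which is closed in the open set $U\subseteq\R^d$. Let $s>0$ and $f\in\cA_s(X)$. Then:
\begin{enumerate}
\item $f$ is the restriction of a function in $\La_{s\be/2}(U)$.
\item $\p^\al f\in\cA_{s-2|\al|/\be}(X)$ whenever $|\al|<s\be/2$.
\end{enumerate}
For all $d\ge2$, $\be\in(0,1]$, and $s>0$, there are $X$ and $f$ for which none of these exponents can be increased.
\end{theorem}

The best earlier result that we know is \cite[Theorem A]{R21}; its Zygmund version is in \cite[Section 4.2]{R22}. With $p=\lceil2/\be\rceil$ and $q=\lceil1/\be\rceil$, it states that $f$ is of class $\cC^{n,a\be/(2q)}$ on $X$ if all $f\circ c$ are of class $\cC^{np,a}$. Under this hypothesis Theorem~\ref{thm:2} gives the order
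\[
(np+a)\be/2\ \ge\ n+a\be/2,
\]
which is strictly better whenever $\be<1$. For instance, if $\be=4/5$ and all $f\circ c$ are of class $\cC^{9,1/2}$, the conclusion improves from $\cC^{3,1/10}$ to $\cC^{3,4/5}$. It is asked in \cite{R21} whether the factor $\be/(2q)$ is necessary or can be replaced by $1/(2q)$. We see that, for H\"older moduli, it can even be replaced by $\be/2$.

The embedding in Theorem~\ref{thm:2} is not an equality. On a large class of sets, however, $\cA_s(X)$ can be identified without reference to curves. Let $E_n(f,X)$ be the uniform distance on $X$ from $f$ to the polynomials of degree at most $n$.

\begin{theorem}\label{thm:3}
Let $X\subseteq\R^d$ be a compact semiconvex set, for example any convex body or any compact domain with $\cC^{1,1}$-boundary. For $s>0$ and $f:X\to\R$ the following are equivalent:
\begin{enumerate}
\item $f\circ c\in\La_s(\R)$ for all $c\in\cC^\infty(\R,X)$.
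\item $E_n(f,X)=O(n^{-s})$.
\end{enumerate}
If $X\subseteq\R^2$ is a non-convex polygon, then for every $s>0$ some $f$ satisfies \textup{(1)} but not \textup{(2)}.
\end{theorem}

Together with Theorem~\ref{thm:1}, this describes the approximation classes of an arbitrary convex body by differences along parabolas. Descriptions by moduli of smoothness are due to Totik for polytopes \cite{To14} and for algebraic domains \cite{To20}, where circles and segments are used, and to Dai and Prymak \cite{DP1} for $\cC^2$-domains. See \cite{DP1} also for announcements by Ivanov and Netrusov. The idea of reducing approximation on convex bodies to local approximation goes back to Dubiner \cite{Du}. We use his metric and variants of results from \cite{DP2}, all of which we prove.

Curves of the form $x+(t^pv',t^2v_d)$ were used at the boundary in \cite{Kr97,R21}. The step common to our three theorems is Lemma~\ref{lem:par}, which turns regularity along parabolas into polynomial approximation on solid paraboloids. We do not treat subanalytic sets with horns or maps between Banach spaces. The degree in Theorem~\ref{thm:1} is shown to be minimal only when $2/\be$ is an integer (Remark~\ref{rem:deg}).

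\subsection*{Notation}
We write $\|g\|_Y=\sup_Y|g|$, and $\cP_n$ for the real polynomials of degree at most $n$. Points are written $x=(x',x_d)\in\R^{d-1}\times\R$; a prime never denotes a derivative. A convex body is a compact convex set with non-empty interior. Constants $C$ may change from line to line.

\section{H\"older--Zygmund classes and H\"older sets}\label{sec:2}

\subsection{Function spaces}
Let $m\ge1$ and $\De^m_vg(x)=\sum_{i=0}^m(-1)^{m-i}\binom mi g(x+iv)$. A \emph{majorant of order $m$} is a non-decreasing function $\om:(0,\infty)\to(0,\infty)$ such that $\om(0+)=0$ and $\om(t)/t^m$ is non-increasing. We use $\om(Lt)\le L^m\om(t)$, for $L\ge1$, without comment. For a closed ball $B\subseteq\R^n$ put
\[
\|g\|_{B,\om}=\|g\|_B+\sup\big\{|\De^m_vg(x)|/\om(|v|):v\ne0,\ x,x+mv\in B\big\}.
\]
For open $U$, the class $\La^m_\om(U)$ consists of the continuous $g$ with $\|g\|_{B,\om}<\infty$ for all closed balls $B\subseteq U$. Thus all our classes are local.

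It is classical (see \cite{Kra,DL}) that $\La_s$ does not depend on $m>s$, that $\La_{k+a}=\cC^{k,a}$ for $0<a<1$, that $\La_{k+1}=\cZ^{k,1}$, and that $\om(t)=t^m$ gives $\cC^{m-1,1}$.

\subsection{Classical estimates}
Let $B\subseteq\R^n$ be a closed ball and $g\in\cC^0(B)$.

\smallskip\noindent
(F1) \emph{Whitney's inequality} (see \cite{DeLe}). There is $P\in\cP_{m-1}$ with
\[
\|g-P\|_B\le C(n,m)\sup\{|\De^m_vg(x)|:x,x+mv\in B\}.
\]

\noindent
(F2) For fixed $B$ and $\om$, the norm $\|g\|_{B,\om}$ is equivalent to
\[
\sup_{0<h\le1}\ \om(h)^{-1}\inf_{u\in\cC^m(B)}\big(\|g-u\|_B+h^m\|u\|_{\cC^m(B)}\big);
\]
see \cite{JS}. Hence $\|\vh g\|_{B,\om}\le C\|\vh\|_{\cC^m(B)}\|g\|_{B,\om}$, and on open sets composition with smooth curves preserves $\La^m_\om$.

\smallskip\noindent
(F3) Let $0<\si<m$ and let $r_j$ decrease geometrically to $0$. If $g=\sum_jg_j$ with $\|g_j\|_B\le Ar_j^\si$ and $\|D^mg_j\|_B\le Ar_j^{\si-m}$, then
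\[
|\De^m_vg|\le CA\sum_jr_j^\si\min\{1,|v|/r_j\}^m\le CA|v|^\si.
\]

\noindent
(F4) \emph{Bernstein's inequalities} (see \cite[Chapter 4]{DL}). For $q\in\cP_n$ in one variable,
\[
|q(\zeta)|\le e^{n|\zeta|}\|q\|_{[-1,1]}\quad(\zeta\in\mathbb C),\qquad
\|q^{(m)}\|_{[-1/2,1/2]}\le C_mn^m\|q\|_{[-1,1]}.
\]

Every set with non-empty interior contains finitely many \emph{interpolation nodes} $w_i$. By this we mean that $P=\sum_iP(w_i)L_i$ for all $P\in\cP_{m-1}$, with fixed $L_i\in\cP_{m-1}$.

\subsection{H\"older sets}
For $\be\in(0,1]$ set $\ka=2/\be$, $p=\lceil\ka\rceil$, and
\begin{gather*}
\Ga=\{y:|y'|^\be\le y_d\},\qquad \Ga_r=\Ga\cap\{y_d\le r\},\\
\de_hy=(h^\ka y',h^2y_d),\qquad Q_h=\de_h\{y:|y'|\le1,\ |y_d|\le1\}.
\end{gather*}
The cusp $\Ga$ is invariant under the dilations $\de_h$.

\begin{definition}
A locally closed set $X\subseteq\R^d$ is a \emph{$\be$-set} if for each $a\in X$ there are linear coordinates and $r>0$ such that $z+\Ga_r\subseteq X$ for all $z\in X$ near $a$.
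\end{definition}

This includes all open sets and the closed sets of class $\mathcal H^\be$ in \cite{R21,R22}. The interior $X^\circ$ is dense in $X$. After decreasing $r$, we find a bounded open neighborhood $V$ of $a$ and a compact $K\subseteq X$ such that
\[
z+\Ga_r\subseteq K\quad\text{for all }z\in X\text{ with }\operatorname{dist}(z,V)\le r.
\]
We call these data a \emph{chart} at $a$.

A set $X$ is \emph{semiconvex} if each of its points has a neighborhood in $X$ which is mapped onto a convex body by
\[
\Phi(x',x_d)=(x',x_d+\la|x'|^2),
\]
for suitable linear coordinates and $\la\ge0$. Convex bodies are $1$-sets, and the cone condition is invariant under diffeomorphisms. So compact semiconvex sets are $1$-sets.

We say that $f$ satisfies $(\mathrm P_N)$ if condition (2) of Theorem~\ref{thm:1} holds for curves of degree at most $N$. Let $K\subseteq X$ be compact and $\ep>0$. Applying $(\mathrm P_N)$ to $t\mapsto\ga(t_0\pm2\ep t)$ gives
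\begin{equation}\label{eq:resc}
\|f\circ\ga\|_{[-\ep,\ep],\om}\le C\qquad\text{if }\deg\ga\le N\text{ and }\ga([-3\ep,3\ep])\subseteq K.
\end{equation}

\section{Testing on smooth curves}

In this section $X$ is a $\be$-set.

\subsection{Curve lemma}
We need a variant of \cite[12.2]{KM} in which the connecting arcs stay in $X$.

\begin{lemma}\label{lem:curve}
Every $f\in\cA^m_\om(X)$ is continuous. Let $K\subseteq X$ be compact, and let $\cB$ be a family of smooth curves $[-1,1]\to K$ which is bounded in $\cC^k([-1,1])$ for each $k$. Then there is $C$ with $|\De^m_h(f\circ\ga)(0)|\le C\om(h)$ for all $\ga\in\cB$ and $0<h\le1/m$.
\end{lemma}

\begin{proof}
Let $\ga_n\in\cB$ with $\ga_n(0)\to a$. In a chart at $a$, the point $a+\tau e_d$ is interior to $X$ for $0<\tau<r$. So the polygonal path with vertices $a$, $a+\tau e_d$, $y+\tau e_d$, $y$ lies in $X$ if $y\in X$ is close enough to $a$. For every sufficiently sparse subsequence, renumbered, $a$ is therefore joined to $\ga_n(0)$ by three segments in $X$ of length at most $2^{-n}$.

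Fix a smooth $\vh:\R\to[-2,2]$ with support in $[-2,2]$ and $\vh(t)=t$ on $[-1,1]$. The $n$-th loop first runs through the three segments, each in time $n^{-2}$, using a fixed smooth parametrization that is flat at both ends. It then follows
\[
t\mapsto\ga_n\big(2^{-n}n^{-2}\vh(n^2t)\big),\qquad|t|\le2n^{-2},
\]
and returns to $a$ along the segments. It takes time $10n^{-2}$, stays within $O(2^{-n})$ of $a$, and has $k$-th derivative $O(2^{-n}n^{2k})$. Concatenate the loops and extend by the constant $a$. We obtain $c\in\cC^\infty(\R,X)$ and $t_n\to t_\infty$ with $c(t_\infty)=a$ and
\begin{equation}\label{eq:glue}
c(t_n+t)=\ga_n(2^{-n}t),\qquad|t|\le n^{-2}.
\end{equation}

Taking constant curves, we see that every sequence $x_n\to a$ in $X$ has a subsequence along which $f(x_n)=f(c(t_n))\to f(a)$. So $f$ is continuous, and hence bounded on $K$.

If the estimate fails, then $|\De^m_{h_n}(f\circ\ga_n)(0)|/\om(h_n)\to\infty$ for some $\ga_n$ and $h_n$, and necessarily $h_n\to0$. Pass to a subsequence for which \eqref{eq:glue} holds, the quotient exceeds $n2^{nm}$, and $m2^nh_n\le n^{-2}$. Then
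\[
|\De^m_{2^nh_n}(f\circ c)(t_n)|\ge n2^{nm}\om(h_n)\ge n\,\om(2^nh_n),
\]
which contradicts $f\circ c\in\La^m_\om(\R)$.
\end{proof}

\subsection{Paraboloids}
For $n\ge0$ let $\Pi_h=\{(u,\tau)\in\R^n\times\R:|u|^2\le\tau\le h^2\}$. The symmetrization in the next proof is modelled on Whitney's theorem on even functions \cite{Wh}.

\begin{lemma}\label{lem:par}
Let $f$ satisfy $(\mathrm P_2)$, let $K\subseteq X$ be compact, and let $\ep>0$. There is $C$ with the following property. If $A:\R^{n+1}\to\R^d$ is affine, $A(\Pi_{3\ep})\subseteq K$, and $0<h\le\ep$, then $\|f\circ A-P\|_{\Pi_h}\le C\om(h)$ for some $P\in\cP_{m-1}$.
\end{lemma}

\begin{proof}
The map $\pi(u,w)=(u,|u|^2+w^2)$ sends the closed ball $B_h\subseteq\R^{n+1}$ of radius $h$ about $0$ onto $\Pi_h$. Put $G=f\circ A\circ\pi$. If $z,z+mv\in B_h$ and $v\ne0$, then $\ga(t)=A\pi(z+2\ep tv/|v|)$ is a curve $[-1,1]\to K$ of degree at most $2$. Hence
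\[
|\De^m_vG(z)|=|\De^m_{|v|/(2\ep)}(f\circ\ga)(0)|\le C\om(h).
\]
By (F1) there is $P_0\in\cP_{m-1}$ with $\|G-P_0\|_{B_h}\le C\om(h)$. Since $G$ is even in $w$, we may replace $P_0$ by its even part $P_1(u,w^2)$. Then $P(u,\tau)=P_1(u,\tau-|u|^2)$ has degree less than $m$, and $P\circ\pi=P_1(u,w^2)$.
\end{proof}

The case $n=0$ lets us carry an approximation from the interior to the boundary.

\begin{lemma}\label{lem:seg}
Let $f,K,\ep$ be as above and $\theta>0$. Suppose that $z+\tau e\in K$ for $0\le\tau\le9\ep^2$. Let $0<h\le\ep$, and let $I\subseteq[0,h^2]$ be an interval of length at least $\theta h^2$. Then, for all $P\in\cP_{m-1}$,
\[
|(f-P)(z)|\le C\Big(\om(h)+\sup_{\tau\in I}|(f-P)(z+\tau e)|\Big),
\]
with $C$ independent of $z,e,h,I,P$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:par} gives $q\in\cP_{m-1}$ with $|f(z+\tau e)-q(\tau)|\le C\om(h)$ on $[0,h^2]$. The polynomial $q(\tau)-P(z+\tau e)$ has degree less than $m$. So its value at $0$ is at most $C(m,\theta)$ times its maximum modulus on $I$.
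\end{proof}

\subsection{Local approximation}

\begin{proposition}\label{prop:loc}
Let $f$ satisfy $(\mathrm P_2)$ and fix a chart. There are $C$ and $h_0\in(0,1]$ such that for $x\in X\cap V$ and $0<h\le h_0$ there is $P_{x,h}\in\cP_{m-1}$ with
\[
|f-P_{x,h}|\le C\om(h)\quad\text{on }X\cap(x+Q_h).
\]
\end{proposition}

\begin{proof}
Let $10\ep^2=r$ and let $h\le\ep/3$ be small. Consider the affine bijection
\[
A(u,\tau)=x+(h^{\ka-1}u,\ h^2+\tau),\qquad(u,\tau)\in\R^{d-1}\times\R.
\]
If $|u|^2\le\tau$, then $h^{\ka-1}|u|\le(h^2+\tau)^{\ka/2}$. So $A(\Pi_{3\ep})\subseteq x+\Ga_r\subseteq K$. By Lemma~\ref{lem:par} there is $P_{x,h}\in\cP_{m-1}$ with $|f-P_{x,h}|\le C\om(h)$ on $A(\Pi_{3h})$. This set contains
\[
x+\de_h\{y:|y'|\le1,\ 2\le y_d\le5\}.
\]
If $z\in X\cap(x+Q_h)$, then $z+\tau e_d$ lies in $K$ for $0\le\tau\le r$, and in the displayed set for $3h^2\le\tau\le4h^2$. Now apply Lemma~\ref{lem:seg} with $2h$ in place of $h$.
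\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
Polynomial curves $[-1,1]\to K$ of bounded degree have bounded coefficients. So (1) implies (2) by Lemma~\ref{lem:curve}. If $X$ is open, then $(\mathrm P_1)$ applied to the lines $t\mapsto x+\ep te$ gives $f\in\La^m_\om(X)$, and this implies (1) by (F2).

It remains to deduce (1) from $(\mathrm P_p)$. Let $c\in\cC^\infty(\R,X)$ and $t_*\in\R$, and fix a chart at $c(t_*)$. All estimates below are uniform for $t_0$ near $t_*$. By Taylor's formula,
\[
c(t_0+t)=T(t)+\big(t^pw'(t),\ t^2w_d(t)\big),
\]
where $T$ is a polynomial curve of degree less than $p$, and $w$ is bounded in $\cC^m([-1,1])$. For $v\in\R^d$ put
\[
\ga_v(t)=T(t)+(t^pv',t^2v_d).
\]
Choose interpolation nodes $w_i$, independent of $t_0$, in a unit ball so far up the $x_d$-axis that $w_i-w(t)\in\Ga$ for $|t|\le1$. Since $p\be\ge2$, there are $\ep,\la>0$ with
\[
\ga_{w_i}(t)-c(t_0+t)\in\Ga_r\cap Q_{\la|t|},\qquad0<|t|\le3\ep.
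\]
Decreasing $\ep$, we may assume that $c(t_0+t)\in V$ for $|t|\le3\ep$ and that $\la\ep\le h_0$. Then $\ga_{w_i}([-3\ep,3\ep])\subseteq K$.

Fix $0<|t|\le\ep$ and let $P=P_{c(t_0+t),\la|t|}$. The function $v\mapsto P(\ga_v(t))$ belongs to $\cP_{m-1}$, so
\[
P(c(t_0+t))=\sum_iL_i(w(t))\,P(\ga_{w_i}(t)).
\]
Proposition~\ref{prop:loc} now gives
\[
|f(c(t_0+t))-g(t)|\le C\om(|t|),\qquad\text{where }g(t)=\sum_iL_i(w(t))\,f(\ga_{w_i}(t)).
\]
At $t=0$ the left side vanishes, because $\sum_iL_i=1$. By \eqref{eq:resc} and (F2), $\|g\|_{[-\ep,\ep],\om}\le C$. Hence $|\De^m_h(f\circ c)(t_0)|\le C\om(h)$ for $0<mh\le\ep$. As $f\circ c$ is continuous and $t_*$ was arbitrary, (1) follows.\qed

\section{The loss of regularity}

We prove Theorem~\ref{thm:2}. Let $m>s$, $\om(t)=t^s$, and $\si=s/\ka=s\be/2$. Fix a chart, and let $P_{x,h}$ be as in Proposition~\ref{prop:loc}. For $x\in X\cap V$ and $h\le h_0$, the set $X\cap(x+Q_h)$ contains $x+\de_h(\Ga\cap Q_1)$, and $\Ga\cap Q_1$ has interior points. Rescaling, and using $\ka\ge2$, we get
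\begin{equation}\label{eq:markov}
\|\p^\al R\|_{x+Q_h}\le Ch^{-\ka|\al|}\|R\|_{X\cap(x+Q_h)},\qquad R\in\cP_{m-1}.
\end{equation}

\subsection{Extension}
We patch the local polynomials in the usual way; compare \cite{JW}. Let $h_j=2^{-j-1}h_0$ and $r_j=h_j^\ka$. Take a smooth partition of unity on $\R^d$ consisting of lattice translates of one non-negative function with support of diameter at most $1$, and dilate it by $r_j$. Let $\vh_{j,k}$ be those of its members whose support meets $X\cap V$. Pick $x_{j,k}$ in this intersection and put $P_{j,k}=P_{x_{j,k},2h_j}$. Define
\[
F_0=\sum_k\vh_{0,k}P_{0,k},\qquad F_j=\sum_{k,l}\vh_{j,k}\,\vh_{j-1,l}\,(P_{j,k}-P_{j-1,l})\quad(j\ge1).
\]
If the supports of $\vh_{j,k}$ and $\vh_{j-1,l}$ meet, then $|x_{j,k}-x_{j-1,l}|\le2r_{j-1}$, and so
\[
\operatorname{supp}\vh_{j,k}\subseteq x_{j,k}+Q_{h_j}\subseteq x_{j-1,l}+Q_{2h_{j-1}}.
\]
Thus $|P_{j,k}-P_{j-1,l}|\le Ch_j^s=Cr_j^\si$ on $X\cap(x_{j,k}+Q_{h_j})$. By \eqref{eq:markov} and the Leibniz rule, $\|\p^\al F_j\|_{\R^d}\le Cr_j^{\si-|\al|}$ for $|\al|\le m$. By (F3), $F=\sum_jF_j\in\La_\si(\R^d)$. On $X\cap V$ the sum telescopes:
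\[
F_0+\dots+F_j=\sum_k\vh_{j,k}P_{j,k}=f+O(h_j^s).
\]
So $F=f$ on $X\cap V$. A partition of unity on $U$, subordinate to the charts and $U\setminus X$, yields (1).

\subsection{Derivatives}
Let $|\al|<\si$. By (1), $\p^\al f$ extends uniquely from $X^\circ$ to a continuous function on $X$.

Let $x\in X^\circ\cap V$. For small $h$, the ball of radius $h^\ka$ about $x$ lies in $X\cap(x+Q_h)$. On this ball $P_{x,h}$ differs from the Taylor polynomial of order $|\al|$ of $f$ at $x$ by $o(h^{\ka|\al|})$. Hence $\p^\al P_{x,h}(x)\to\p^\al f(x)$ as $h\to0$. Applying \eqref{eq:markov} to the differences $P_{x,2^{-j}h}-P_{x,2^{-j-1}h}$ and summing, we get
\[
|\p^\al f(x)-\p^\al P_{x,h}(x)|\le Ch^{s-\ka|\al|}.
\]
With interpolation nodes $w_i\in\Ga\cap Q_1$, this gives
\begin{equation}\label{eq:der}
\Big|\p^\al f(x)-h^{-\ka|\al'|-2\al_d}\sum_i\p^\al L_i(0)\,f(x+\de_hw_i)\Big|\le Ch^{s-\ka|\al|}.
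\end{equation}
By continuity, \eqref{eq:der} holds for all $x\in X\cap V$ and $h\le h_0$.

Let $c\in\cC^\infty(\R,X)$ with $c(t_*)\in V$. For a small fixed $\ep$ and $t_0$ near $t_*$, the curves $t\mapsto c(t_0+\ep t)+\de_hw_i$ form a family as in Lemma~\ref{lem:curve}. Therefore $\De^m_h[f(c+\de_hw_i)](t_0)=O(h^s)$ uniformly. By \eqref{eq:der},
\[
|\De^m_h(\p^\al f\circ c)(t_0)|\le Ch^{s-\ka|\al|}
\]
for small $h$. This proves (2).

\subsection{Optimality}\label{sec:opt}
Let $d\ge2$ and $X=\Ga$. This is a $\be$-set, since $\Ga+\Ga\subseteq\Ga$. Let $\ga:[-1,1]\to K\subseteq\Ga$ be a polynomial curve of degree at most $p$, with $K$ compact. Suppose that $|t_0|\le1/2$, $0<h\le1/2$, and $\ga_d(t_0)\le3h^2$. Since $\ga_d\ge0$ and
\[
\ga_d(t_0+t)+\ga_d(t_0-t)\le2\ga_d(t_0)+Ct^2,
\]
we have $\ga_d\le Ch^2$, and hence $|\ga'|\le Ch^\ka$, on $[t_0-h,t_0+h]$. It follows that
\begin{equation}\label{eq:blow}
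\widetilde\ga(t)=\de_{1/h}\ga(t_0+ht)\quad\text{has coefficients bounded by }C(K).
\end{equation}

Let $b=2e_d$, and let $\chi$ be smooth with $\chi(b)=1$ and support in the open ball of radius $1/m$ about $b$. Put
\[
f=\sum_{j\ge1}2^{-js}\,\chi\circ\de_{2^j}.
\]
By \eqref{eq:blow} with $h=2^{-j}$, the $m$-th derivative of $\chi\circ\de_{2^j}\circ\ga$ is at most $C2^{jm}$ on $[-1/2,1/2]$. By (F3), $f$ satisfies $(\mathrm P_p)$; steps $h>1/(2m)$ are harmless because $f$ is bounded. So $f\in\cA_s(X)$ by Theorem~\ref{thm:1}.

The summands of $f$ have disjoint ranges of $x_d$. For $b_j=\de_{2^{-j}}b$ and $v_j=2^{-j\ka}e_1/m$, the segment $[b_j,b_j+mv_j]$ lies in $X^\circ$, and
\begin{equation}\label{eq:sharp}
|\De^m_{v_j}f(b_j)|=2^{-js}=(m|v_j|)^\si.
\end{equation}
Hence $f$ has no extension of class $\La_{\si_1}$ with $\si_1>\si$.

Finally, let $k<\si$ and suppose that $\p_1^kf\in\cA_{s_1}(X)$ with $s_1>s-k\ka$. We may assume that $s_1/\ka<m-k$. By (1), $\p_1^kf$ has an extension of class $\La_{s_1/\ka}$. Then $\De^m_{v_j}f(b_j)=O(|v_j|^{k+s_1/\ka})$, contradicting \eqref{eq:sharp}. Theorem~\ref{thm:2} is proved.\qed

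\begin{remark}\label{rem:deg}
If $\ka=p$, the degree in Theorem~\ref{thm:1} cannot be lowered. Take $X=\Ga$, $m=p$, $\om(t)=t^p$, and $f(x)=x_1\log x_d$ with $f(0)=0$. Along $t^pe_1+t^2e_d$ we obtain $2t^p\log|t|\notin\cC^{p-1,1}$.

On the other hand, let $\ga:[-1,1]\to K$ have degree less than $p$. If $\ga_d$ has a zero in $(-1,1)$, then $\ga_1$ vanishes there to order $p$, so $f\circ\ga=0$. Otherwise let $|t_0|\le1/2$ and $h^2=\ga_d(t_0)$. Then
\[
f(\ga(t_0+ht))=h^p\,\widetilde\ga_1(t)\big(\log\widetilde\ga_d(t)+2\log h\big).
\]
Since $\widetilde\ga_1^{(p)}=0$ and $\widetilde\ga_d(0)=1$, \eqref{eq:blow} gives $|(f\circ\ga)^{(p)}(t_0)|\le C(K)$ for $h\le1/2$. For $h>1/2$ this bound is clear. So $f$ satisfies $(\mathrm P_{p-1})$.
\end{remark}

\section{Polynomial approximation}

This section contains the proof of Theorem~\ref{thm:3}.

\subsection{Sufficiency}
Suppose that $E_n(f,X)=O(n^{-s})$, and let $m>s$. Then $f$ is continuous, and
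\begin{equation}\label{eq:dyadic}
f=\sum_{j\ge0}R_j\ \text{ on }X,\qquad R_j\in\cP_{2^j},\quad\|R_j\|_X\le C2^{-js}.
\end{equation}
For a curve $\ga:[-1,1]\to X$ of degree at most $2$, (F4) bounds the $m$-th derivative of $R_j\circ\ga$ by $C2^{j(m-s)}$ on $[-1/2,1/2]$. By (F3), $f$ satisfies $(\mathrm P_2)$. So $f\in\cA_s(X)$ by Theorem~\ref{thm:1}.

The converse is a special case of the following result.

\begin{proposition}\label{prop:jackson}
If $X$ is compact and semiconvex and $f\in\cA^m_\om(X)$, then $E_n(f,X)=O(\om(1/n))$.
\end{proposition}

\subsection{Geometry of convex bodies}
Let $X$ be a convex body with $0\in X^\circ$, and let $X^*$ be its polar body. With $\ell_\xi(x)=1-\langle\xi,x\rangle$, we have $x\in X$ if and only if $\ell_\xi(x)\ge0$ for all $\xi\in X^*$. Let $M\ge1$ be the maximum of $\ell_\xi(x)$ on $X^*\times X$. For $x,y\in X$ and $h>0$ define
\[
\rho(x,y)=\max_{\xi\in X^*}\big|\sqrt{\ell_\xi(x)}-\sqrt{\ell_\xi(y)}\big|,\qquad
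\|v\|_{x,h}=\max_{\xi\in X^*}\frac{|\langle\xi,v\rangle|}{h(\sqrt{\ell_\xi(x)}+h)}.
\]
Up to normalization, $\rho$ is Dubiner's metric. We write $B_\rho(x,h)$ for its closed balls in $X$. Note that $\rho\le\sqrt M$ and $\|x\|_{x,h}\le M/h^2$.

For fixed $\xi$ let $D=|\sqrt{\ell_\xi(x)}-\sqrt{\ell_\xi(y)}|/h$. Let $E$ be the quotient in the definition of $\|y-x\|_{x,h}$. Then $E=D(\sqrt{\ell_\xi(x)}+\sqrt{\ell_\xi(y)})/(\sqrt{\ell_\xi(x)}+h)$, whence
\begin{equation}\label{eq:DE}
E\le(1+D)^2,\qquad D\le\max\{1,2E\}.
\end{equation}
Taking maxima, the same inequalities hold for $E=\|y-x\|_{x,h}$ and $D=\rho(x,y)/h$.

Among the vectors $\xi/(h(\sqrt{\ell_\xi(x)}+h))$, $\xi\in X^*$, choose $\eta_1,\dots,\eta_d$ with maximal $|\det|$. Denote the corresponding points of $X^*$ by $\xi_i(x,h)$. By Cramer's rule,
\begin{equation}\label{eq:basis}
\max_i|\langle\eta_i,v\rangle|\le\|v\|_{x,h}\le d\max_i|\langle\eta_i,v\rangle|.
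\end{equation}

\begin{lemma}\label{lem:geom}
Let $x,y\in X$ and $0<h\le2\sqrt M$.
\begin{enumerate}
\item $|R(y)|\le C(1+\rho(x,y)/h)^{2m}\|R\|_{B_\rho(x,h)}$ for all $R\in\cP_{m-1}$.
\item For $L\ge1$, an $h$-separated subset of $(X,\rho)$ has at most $CL^{3d}$ points in $B_\rho(y,Lh)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_0=1/(16M)$ and $\tau=2c_0h^2\le1/2$. We claim that $B_\rho(x,h)$ contains all points $z=(1-\tau)x+v$ with $\|v\|_{x,h}\le c_0$. Indeed, writing $\ell=\ell_\xi(x)$,
\[
\ell_\xi(z)\ge(1-\tau)\ell+\tau-c_0(h\sqrt\ell+h^2)\ge\tfrac12\ell+2c_0h^2-c_0\big(\tfrac12\ell+\tfrac32h^2\big)\ge0.
\]
So $z\in X$. Moreover $\|z-x\|_{x,h}\le2c_0M+c_0\le1/2$, and \eqref{eq:DE} gives $\rho(x,z)\le h$.

(1) By \eqref{eq:DE}, $\|y-(1-\tau)x\|_{x,h}\le2(1+\rho(x,y)/h)^2$. Restrict $R$ to the line through $(1-\tau)x$ and $y$, and use the claim.

(2) For the points $x$ in question, the sets $B_\rho(x,h/3)$ are disjoint. We have
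\[
\|v\|_{x,h/3}\le9\|v\|_{x,h}\le9(L+1)\|v\|_{y,h}.
\]
So by the claim each of these sets contains a $\|\cdot\|_{y,h}$-ball of radius $c_0/(18L)$. By \eqref{eq:DE}, all of them lie in the $\|\cdot\|_{y,h}$-ball of radius $9L^2$ about $y$. Compare volumes.
\end{proof}

\subsection{Necessity for convex bodies}
Let $f\in\cA^m_\om(X)$. By Theorem~\ref{thm:1}, $f$ satisfies $(\mathrm P_2)$.

\begin{lemma}\label{lem:convloc}
For $x\in X$ and $0<h\le1$ there is $P_{x,h}\in\cP_{m-1}$ with
\[
|f(y)-P_{x,h}(y)|\le C(1+\rho(x,y)/h)^{2m}\om(h),\qquad y\in X.
\]
\end{lemma}

\begin{proof}
We first find, for every $h>0$, a polynomial $P_{x,h}\in\cP_{m-1}$ with $|f-P_{x,h}|\le C\om(h)$ on $B_\rho(x,h)$. If $h$ exceeds a fixed small constant, take $P_{x,h}=0$. So let $h$ be small. By \eqref{eq:basis} there is a linear bijection $S$ of $\R^d$ with $|u|/d^2\le\|Su\|_{x,h}\le|u|$. Put
\[
A(u,\tau)=(1-h^2-\tau)x+\frac{Su}{2h},\qquad(u,\tau)\in\R^d\times\R.
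\]
Let $(u,\tau)\in\Pi_{1/2}$, $t=h^2+\tau\le1/2$, and $\ell=\ell_\xi(x)$. Since $|u|,h\le\sqrt t$,
\[
\ell_\xi(A(u,\tau))\ge(1-t)\ell+t-\tfrac12|u|(\sqrt\ell+h)\ge\tfrac12\ell+t-\tfrac14(t+\ell)-\tfrac12t\ge0.
\]
Thus $A(\Pi_{1/2})\subseteq X$.

Let $\la=2d^2(M+4)$ and $\tau_0=(1+\la^2)h^2$. Apply Lemma~\ref{lem:par} on $\Pi_{\la h}$ and freeze $\tau=\la^2h^2$. As $A$ is bijective in $u$, we obtain $P_{x,h}\in\cP_{m-1}$ with $|f-P_{x,h}|\le C\om(h)$ on the set
\[
\{z:\|z-(1-\tau_0)x\|_{x,h}\le M+4\}.
\]
If $y\in B_\rho(x,h)$, then $\|y-x\|_{x,h}\le4$. For $\tau_0-h^2\le\tau\le\tau_0$ the identity
\[
(1-\tau)y-(1-\tau_0)x=(1-\tau)(y-x)+(\tau_0-\tau)x
\]
shows that $(1-\tau)y$ lies in this set. Lemma~\ref{lem:seg}, with $z=y$ and $e=-y$, gives $|f(y)-P_{x,h}(y)|\le C\om(h)$.

Now let $h\le1$ and $y\in X$, and let $J\ge0$ be minimal with $\rho(x,y)\le2^Jh$. Apply Lemma~\ref{lem:geom}(1) to $P_{x,2^{j+1}h}-P_{x,2^jh}$ on $B_\rho(x,2^jh)$ for $j<J$. This gives
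\[
|f(y)-P_{x,h}(y)|\le C\sum_{j=0}^J2^{2m(J-j)}\om(2^jh)\le C2^{2mJ}\om(h).\qedhere
\]
\end{proof}

The next lemma is a weak form of the fast decreasing polynomials of \cite{DP2}, supplemented by a lower bound.

\begin{lemma}\label{lem:peak}
Let $x\in X$ and let $n$ be a power of $2$. There is $q_x\in\cP_{4dn}$ with $0\le q_x\le C(1+n\rho(x,\cdot))^{-1}$ on $X$ and $q_x\ge2^{-d}$ on $B_\rho(x,1/n)$.
\end{lemma}

\begin{proof}
For $\xi\in X^*$ let $\theta(y)=\arccos(1-\ell_\xi(y)/M)\in[0,\pi/2]$. From $\ell_\xi=2M\sin^2(\theta/2)$ we get
\[
M^{-1/2}\big|\sqrt{\ell_\xi(x)}-\sqrt{\ell_\xi(y)}\big|\le|\theta(x)-\theta(y)|\le2\rho(x,y).
\]
The Fej\'er kernel $k_\nu(t)=\sin^2(\nu t/2)/(\nu\sin(t/2))^2$ satisfies
\[
1-(\nu t)^2/12\le k_\nu(t)\le\min\{1,\pi^2/(\nu t)^2\},\qquad|t|\le\pi.
\]
The function
\[
F_{\xi,\nu}(y)=1-\big(1-k_\nu(\theta(y)-\theta(x))\big)\big(1-k_\nu(\theta(y)+\theta(x))\big)
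\]
is an even trigonometric polynomial in $\theta(y)$. So it is a polynomial in $y$ of degree less than $2\nu$. On $X$ we have $0\le F_{\xi,\nu}\le1$ and
\[
1-\frac{(\nu\rho(x,y))^2}{3}\le F_{\xi,\nu}(y)\le\frac{2\pi^2M}{\nu^2\big|\sqrt{\ell_\xi(x)}-\sqrt{\ell_\xi(y)}\big|^2}.
\]

Let $q_x$ be the product of the $F_{\xi_i(x,1/\nu),\nu}$ over $1\le i\le d$ and $\nu=1,2,4,\dots,n$. Its degree is at most $4dn$. On $B_\rho(x,1/n)$ we have $q_x\ge(1-\frac13\sum_{j\ge0}4^{-j})^d\ge2^{-d}$.

Let $L_0>\sqrt M$ be a large constant, and suppose that $\nu\rho(x,y)\ge L_0$. Use \eqref{eq:DE} and \eqref{eq:basis} with $h=1/\nu$. They give $\|y-x\|_{x,h}\ge L_0/2$, and so $(1+D)^2\ge L_0/(2d)$ for one of the points $\xi_i(x,h)$. If $L_0$ is large enough, the corresponding factor is at most $1/2$ at $y$. This happens for at least $\log_2(n\rho(x,y)/L_0)$ values of $\nu$. Hence $q_x(y)\le\min\{1,L_0/(n\rho(x,y))\}$.
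\end{proof}

We now prove Proposition~\ref{prop:jackson} for convex bodies. Let $n$ be a power of $2$, and let $\{x_i\}$ be a maximal $1/n$-separated subset of $(X,\rho)$. Put $a=2m+3d+1$, $b=4da$, and $\vh_i=\eta\,q_{x_i}^a\in\cP_{bn}$. By Lemmas~\ref{lem:peak} and~\ref{lem:geom}(2), summing over dyadic annuli, we can fix $\eta>0$ independent of $n$ such that
\[
\eta_0:=\eta2^{-da}\le\sum_i\vh_i(y)\le\sum_i\vh_i(y)(1+n\rho(x_i,y))^{2m}\le1,\qquad y\in X.
\]
Let $N\ge m$, $R\in\cP_N$, and $P_i=P_{x_i,1/n}$. Then $\widetilde R=R+\sum_i\vh_i(P_i-R)$ belongs to $\cP_{N+bn}$, and
\[
f-\widetilde R=\Big(1-\sum_i\vh_i\Big)(f-R)+\sum_i\vh_i(f-P_i).
\]
Writing $E_N=E_N(f,X)$ and using Lemma~\ref{lem:convloc}, we find
\[
E_{N+bn}\le(1-\eta_0)E_N+C\om(1/n).
\]
Fix $k\ge1$ with $(1-\eta_0)^k\le2^{-m-1}$. Iterating $k$ times from $N=kbn$ gives
\[
E_{2kbn}\le2^{-m-1}E_{kbn}+C\om(1/n).
\]
So the numbers $e_j=E_{kb2^j}/\om(2^{-j})$ satisfy $e_{j+1}\le e_j/2+C$ and are bounded. By monotonicity, $E_n=O(\om(1/n))$.

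\subsection{Necessity for semiconvex sets}
We glue local approximants by polynomial cut-off functions, in the spirit of \cite{To14}. Cover $X$ by finitely many Euclidean balls $B(a_i,r_i)$ with $X\cap B(a_i,2r_i)\subseteq Y_i\subseteq X$, where $\Phi_i(Y_i)$ is a convex body. The convex case applies to $f\circ\Phi_i^{-1}$. It gives $R_i\in\cP_{2n}$ with $\|f-R_i\|_{Y_i}\le C\om(1/n)$. As $Y_i$ contains a ball, (F4) gives $\|R_i\|_X\le e^{c_1n}$ for a constant $c_1$.

Choose $H$ so large that $u_i(x)=|x-a_i|^2/H\le1$ on $X$ for all $i$, and put
\[
\phi_i=\sum_{k\le2r_i^2N/H}\binom Nk u_i^k(1-u_i)^{N-k}.
\]
Then $0\le\phi_i\le1$ on $X$. By Hoeffding's bound for binomial tails, there is $c_2>0$ such that $1-\phi_i\le e^{-c_2N}$ on $X\cap B(a_i,r_i)$ and $\phi_i\le e^{-c_2N}$ on $X\setminus B(a_i,2r_i)$.

Put $\psi_i=\phi_i\prod_{j<i}(1-\phi_j)$. Then $0\le1-\sum_i\psi_i=\prod_i(1-\phi_i)\le e^{-c_2N}$ on $X$. With $N=\lceil(c_1+1)n/c_2\rceil$, the polynomial $\sum_i\psi_iR_i$ has degree $O(n)$. It differs from $f$ on $X$ by $O(\om(1/n)+e^{-n})=O(\om(1/n))$. This proves Proposition~\ref{prop:jackson}, and with it the equivalence in Theorem~\ref{thm:3}.

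\subsection{Non-convex polygons}
A non-convex polygon $X$ is a $1$-set and has a reflex vertex. In suitable affine coordinates, $X$ coincides near $0$ with $\{\min(x_1,x_2)\le0\}$. Let $m>s$ and $D_j(x)=(4^jx_1,2^jx_2)$. Let $\chi$ be smooth, supported in the open disc of radius $1/2$ about $b=(-1,3/2)$, with $\chi(b)=1$. For a large $j_0$ put
\[
f=\sum_{j\ge j_0}2^{-js}\,\chi\circ D_j.
\]

Let $\ga:[-1,1]\to X$ have degree at most $2$. Suppose that $|t_0|\le1/2$ and $D_j\ga(t_0)\in\operatorname{supp}\chi$, and put $h=2^{-j}$. For a small constant $c_3$ and $|t-t_0|\le c_3h$ we have $0<\ga_2(t)<3h$, and therefore $\ga_1(t)\le0$. The argument of Section~\ref{sec:opt}, applied to $-\ga_1$, gives $|\ga_1|\le Ch^2$ on this interval. So $D_j\ga(t_0+ht)$ has bounded coefficients. As in Section~\ref{sec:opt}, we conclude that $f\in\cA_s(X)$.

For some $\ep>0$, the set $X$ contains the segments $\{t(1,-\la):|t|\le\ep\}$, $0\le\la\le1$. Let $R\in\cP_n$ with $\|R\|_X\le1$, and let $H_k$ be its homogeneous part of degree $k$. By (F4) and Cauchy's estimate, $|H_k(1,-\la)|\le(en/\ep)^k/k!$ for $0\le\la\le1$. Applying (F4) in the variable $\la$, we get $|H_k(z)|\le(Cn|z|)^k/k!$ for $z\in\mathbb C^2$. Thus $|R(z)|\le e^{Cn|z|}$, and Cauchy's estimate gives
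\begin{equation}\label{eq:corner}
|\p_1^mR(z)|\le Cn^me^{Cn|z|}.
\end{equation}

Suppose that $E_n(f,X)=O(n^{-s})$, so that \eqref{eq:dyadic} holds. Let $h=2^{-j}$, $z=(-h^2,3h/2)$, and $v=(-h^2,0)$. Then $|\De^m_vf(z)|=h^s$. Fix a power $L$ of $2$. Estimate the terms of \eqref{eq:dyadic} with index $k$ by their supremum norms if $2^k>L/h$, and by \eqref{eq:corner} otherwise. This gives
\[
h^s\le C(h/L)^s+Ce^{CL}h^{2m}\sum_{2^k\le L/h}2^{k(m-s)}\le CL^{-s}h^s+C_Lh^{s+m}.
\]
Choosing $L$ large and letting $h\to0$, we reach a contradiction. The proof of Theorem~\ref{thm:3} is complete.\qed

\end{document}
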